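# A short proof of the distortion–cost tradeoff for estimation with a causal helper

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chia, Soundararajan and Weissman determined the least distortion with which a signal can be estimated when a cost-constrained helper observes the interference causally. We give a short, self-contained proof of their theorem, including the boundary case and the cardinality bounds. Achievability needs no rates, binning or typical sequences, and has one error event per block. The converse needs neither the Csiszár sum identity nor a modification of the decoder. We also derive their Gaussian lower bound, in a stronger form, without Verdú's relation between divergence and mismatched estimation.

## I. Introduction

Consider a decoder that wishes to estimate a signal $S_1$. It observes the output $Y$ of a channel that is also driven by an interference $S_2$ and by the input $X$ of a helper. The helper, a noise cancelling device for example, sees $S_2$ and has a limited budget. It can spend this budget on suppressing the interference or on describing it.

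Chia, Soundararajan and Weissman [1, Theorem 1] solved this problem for a causal helper, building on Choudhuri, Kim and Mitra [2]. Their achievability combines a channel code with Wyner–Ziv binning across blocks. Equality in the information constraint requires a time-sharing argument and, in a degenerate case, a second scheme. Li et al. [3] later removed the binning, using typicality and backward decoding. The converses in [1], [2] use the Csiszár sum identity, and then a separate argument to remove past outputs from the estimator. The same identity underlies later converses such as that of [4].

This note gives the following simplifications.

1. **Achievability.** We keep the block structure of [2], but one random draw selects both the description of a block and the helper's strategy for the next. The decoder repeats the draw using its own observations. This way of coding is due to Li and Anantharam [5], who used it for joint source–channel coding among other problems. We chain the draws and let the block lengths grow, so that one scheme also covers the equality case.

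2. **Converse.** We put all the other channel outputs into the auxiliary variable. A code then becomes a feasible point of the single-letter problem, with exactly the same cost and distortion. The underlying estimate of $I(S_2^n;Y^n)$ is in the spirit of [6], [7]. As we recall it, the feedback converse of Bross and Lapidoth [8] also uses an auxiliary variable containing past and future outputs, and we claim no priority for that choice.

3. **Gaussian bound.** We obtain the noncausal lower bound [1, Theorem 8] by estimating one mutual information from both sides.

Section II fixes notation. Section III proves the main theorem using only basic information identities, the law of large numbers and elementary convexity. Section IV, which is independent of it, treats the Gaussian bound.

## II. Definitions

Logarithms are natural. Except in Section IV, all alphabets are finite. The sequences $S_1^n$ and $S_2^n$ are independent and i.i.d., and the channel $p(y|x,s_1,s_2)$ is memoryless. The cost $\rho(x)$ and distortion $d(s_1,\hat s_1)$ take values in $[0,\infty)$, and $C\ge\min_x\rho(x)$.

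A causal $(n,C)$ code consists of maps $X_i=f_i(S_2^i)$ and $\hat S_1^n=g(Y^n)$ whose cost $\frac1n\sum_i\mathrm E\rho(X_i)$ is at most $C$. Its distortion is $\frac1n\sum_i\mathrm E\,d(S_{1i},\hat S_{1i})$. We write $D(C)_{\min}$ for the infimum of the limit superior of the distortion, over sequences of $(n,C+\epsilon_n)$ codes with $\epsilon_n\to0$.

A *design* consists of finite sets $\mathcal U,\mathcal V$, pmfs $p(u)$ and $p(v|u,s_2)$, and functions $x(u,s_2)$ and $\hat s_1(u,v,y)$. It defines the joint pmf

$$p(u)\,p(s_2)\,p(v|u,s_2)\,p(s_1)\,p\big(y\,|\,x(u,s_2),s_1,s_2\big).\tag{1}$$

Its cost is $\mathrm E\rho(x(U,S_2))$ and its distortion is $\mathrm E\,d(S_1,\hat s_1(U,V,Y))$. It is *admissible* if

$$I(U;Y)\ge I(V;S_2|U,Y).\tag{2}$$

## III. Causal estimation with a helper

**Theorem 1** ([1, Theorem 1]). *$D(C)_{\min}$ is the minimum distortion of an admissible design of cost at most $C$. The minimum is attained with*

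$$|\mathcal U|\le|\mathcal S_2|(|\mathcal X|-1)+2,\qquad |\mathcal V|\le|\mathcal S_2|+1.\tag{3}$$

The second bound implies the bound $|\mathcal V|\le|\mathcal U|(|\mathcal S_2|+1)$ stated in [1]. The sharper form also appears in [9].

Our only coding tool is the finite case of the Poisson matching lemma [5], which we prove here. A *table* on a finite set is a family $T=(T_w)$ of independent exponential variables of mean one. For a pmf $\mu$ on that set, let

$$T[\mu]=\arg\min_{w:\,\mu(w)>0}T_w/\mu(w),$$

with a fixed rule for ties, which have probability zero.

**Claim 1.** *$T[\mu]$ has pmf $\mu$. If $\nu$ is another pmf and $\mu(w),\nu(w)>0$, then*

$$\mathrm P\big(T[\nu]\ne w\;\big|\;T[\mu]=w\big)\le\mu(w)/\nu(w).$$

*Proof.* For constants $c_z\ge0$, conditioning on $T_w$ gives

$$\mathrm P(T_z\ge c_zT_w\text{ for all }z\ne w)=\mathrm E\,e^{-T_w\sum_{z\ne w}c_z}=\Big(1+\sum_{z\ne w}c_z\Big)^{-1}.$$

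Taking $c_z=\mu(z)/\mu(w)$ yields $\mathrm P(T[\mu]=w)=\mu(w)$. Taking $c_z=\mu(z)/\mu(w)+\nu(z)/\nu(w)$ yields

$$\mathrm P(T[\mu]=T[\nu]=w)\ge\Big(\frac1{\mu(w)}+\frac1{\nu(w)}\Big)^{-1}\ge\mu(w)\Big(1-\frac{\mu(w)}{\nu(w)}\Big).\qquad\blacksquare$$

### A. Proof of achievability

Fix an admissible design with cost at most $C$ and distortion $D$. Every pmf denoted by $p$ is derived from (1) and extended to sequences as a product. Conditional pmfs given null events are chosen arbitrarily.

We use $B$ blocks, where block $j$ has length $jm$. A boldface letter with index $j$ denotes the sequence in block $j$. For now, the encoder and decoder share the following randomness, all independent of each other and of the sources and channel:

- a sequence $\mathbf U_1$, i.i.d. according to $p(u)$;
- for each $j<B$, a table $T_j$ on $\mathcal V^{jm}\times\mathcal U^{(j+1)m}$.

On the index set of $T_j$, define the random pmfs

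$$\mu_j(\mathbf v,\mathbf u)=p(\mathbf v|\mathbf U_j,\mathbf S_{2j})\,p(\mathbf u),\qquad
\nu_j(\mathbf v,\mathbf u)=p(\mathbf v|\mathbf U_j,\mathbf Y_j)\,p(\mathbf u|\mathbf Y_{j+1}).$$

*Encoding.* The encoder enters block $j$ knowing $\mathbf U_j$, and applies $x(u,s_2)$ letter by letter. At the end of block $j<B$ it sets

$$(\mathbf V_j,\mathbf U_{j+1})=W_j:=T_j[\mu_j].$$

This rule is causal.

*Decoding.* For $j=1,\dots,B-1$ in turn, the decoder guesses $W_j$ by computing $T_j[\nu_j]$, using its previous guess for $\mathbf U_j$ when $j>1$. It then applies $\hat s_1(u,v,y)$ letter by letter. Its output in block $B$ is arbitrary. By induction, all guesses are correct unless one of the events

$$\mathcal E_j=\{T_j[\nu_j]\ne W_j\}$$

occurs, where $\nu_j$ is formed with the true $\mathbf U_j$.

*Probability of error.* The table $T_j$ is independent of $A_j=(\mathbf U_j,\mathbf S_{1j},\mathbf S_{2j},\mathbf Y_j)$. By Claim 1, $W_j$ has pmf $\mu_j$ given $A_j$. Inductively, every $\mathbf U_j$ is i.i.d. $p(u)$, and the letters of each block are *exactly* i.i.d. with law (1), omitting $V$ in block $B$.

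Given $(A_j,T_j)$, the sequence $\mathbf Y_{j+1}$ has pmf $p(\mathbf y|\mathbf U_{j+1})$, which depends on $T_j$ only through $W_j$. Conditioning on $(A_j,W_j,\mathbf Y_{j+1})$ therefore fixes $\mu_j$ and $\nu_j$, and conditions the table only on the value of $T_j[\mu_j]$. Claim 1 gives $\mathrm P(\mathcal E_j)\le\mathrm E\min\{1,L_j\}$, where

$$L_j=\frac{\mu_j(W_j)}{\nu_j(W_j)}=\frac{p(\mathbf V_j|\mathbf U_j,\mathbf S_{2j})}{p(\mathbf V_j|\mathbf U_j,\mathbf Y_j)}\cdot\frac{p(\mathbf U_{j+1})}{p(\mathbf U_{j+1}|\mathbf Y_{j+1})}.$$

All four terms are almost surely positive. By (1), $H(V|U,Y)-H(V|U,S_2)=I(V;S_2|U,Y)$. The law of large numbers and (2) now show that, in probability as $m\to\infty$,

$$\frac1m\log L_j\;\longrightarrow\; j\,I(V;S_2|U,Y)-(j+1)\,I(U;Y)\;\le\;-I(U;Y).$$

Thus $\mathrm P(\mathcal E_j)\to0$ if $I(U;Y)>0$.

If $I(U;Y)=0$, both sides of (2) vanish. Then $p(\cdot|y)=p(\cdot)$ on $\mathcal U$ and $p(\cdot|u,y)=p(\cdot|u,s_2)$ on $\mathcal V$ whenever $p(u,s_2,y)>0$. Hence $\nu_j=\mu_j$ almost surely, and $\mathrm P(\mathcal E_j)=0$.

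*Cost and distortion.* Given $\epsilon>0$, fix $B$ with $2\max d/(B+1)<\epsilon$. The last block then contributes less than $\epsilon$ to the average distortion. Let $\mathcal F$ be the event that the empirical cost exceeds $C+\epsilon$ or the empirical distortion exceeds $D+2\epsilon$. The error bound and the law of large numbers give $\mathrm P(\mathcal F)\to0$ as $m\to\infty$.

Fix a value of the shared randomness for which the conditional probability of $\mathcal F$ is at most $\mathrm P(\mathcal F)$. This gives a deterministic code of length $mB(B+1)/2$. Any other large length is reached by appending fewer than $B^2$ arbitrary letters. Since $\rho$ and $d$ are bounded, for all large $n$ there is an $(n,C+2\epsilon)$ code with distortion at most $D+3\epsilon$. Letting $\epsilon\to0$ slowly with $n$ proves $D(C)_{\min}\le D$. $\blacksquare$

### B. Proof of the converse

Take any causal code of length $n$. Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Set

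$$U=(Q,S_2^{Q-1}),\qquad V=(Y^{Q-1},Y_{Q+1}^n),\qquad (S_1,S_2,X,Y)=(S_{1Q},S_{2Q},X_Q,Y_Q).$$

Then $U$ is independent of $S_2$, and $X$ is a function of $(U,S_2)$. Given $S_2^n$, the pairs $(S_{1i},Y_i)$ are independent with pmfs $p(s_1)p(y|X_i,s_1,S_{2i})$. The joint law therefore has the form (1).

The triple $(U,V,Y)$ determines $(Q,Y^n)$, and hence the decoder's output $\hat S_{1Q}$. So we have a design with the same cost and distortion as the code. Moreover,

$$\begin{aligned}
nI(S_2;V,Y|U)&=\sum_{i=1}^nI(S_{2i};Y^n|S_2^{i-1})=I(S_2^n;Y^n)\\
&\overset{(a)}=H(Y^n)-\sum_{i=1}^nH(Y_i|S_2^i)\overset{(b)}\le nI(U,S_2;Y).
\end{aligned}$$

Here $(a)$ uses causality and the conditional independence just noted, and $(b)$ uses $H(Y^n)\le nH(Y)$. Subtracting $nI(S_2;Y|U)$ from both ends gives (2), so the design is admissible.

To pass to the limit we use the following reduction, proved in the Appendix.

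**Claim 2.** *Every admissible design can be replaced by one that is admissible, satisfies (3), has the same cost, and has no larger distortion.*

The admissible designs on alphabets of the sizes in (3) form a compact set, on which cost and distortion are continuous. A sequence of $(n,C+\epsilon_n)$ codes yields a sequence in this set. Any limit point has cost at most $C$, and distortion at most the limit superior of the codes' distortions. Compactness also shows that the minimum is attained. This proves Theorem 1. $\blacksquare$

## IV. Gaussian estimation with a helper

Now let $S_1\sim N(0,1)$, $S_2\sim N(0,P_2)$ and $Y=X+S_1+S_2$. The distortion is squared error, the power constraint is $P$, and $X^n$ may be any function of $S_2^n$.

For $\gamma\ge1$, $c\in\mathbb R$ and $r\ge0$, put

$$P_I=(1+c)^2P_2+rP,\qquad \tau=1+\gamma rP,\qquad k=\frac{\gamma-1}{(1+P_I)(1+\gamma P_I)},$$

$$a=k-\frac\gamma\tau,\qquad b=2\Big|k+\frac{c\gamma}\tau\Big|\sqrt{P_2},$$

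$$K=\log\frac{1+\gamma P_I}{(1+P_I)\tau}+k(P_2-P_I)+1-\frac{1+\gamma c^2P_2}\tau.$$

**Theorem 2.** *For all such $\gamma,c,r$,*

$$\log\big(1+(\gamma-1)D(P)_{\min}\big)\ge K+\min_{0\le x\le\sqrt P}(ax^2-bx).$$

After terms are collected, [1, Theorem 8] has the same right side (reading $\gamma_1$ there as $\gamma$), with $(\gamma-1)D(P)_{\min}$ on the left. It follows from Theorem 2 because $\log(1+t)\le t$. For given parameters, the new bound is strictly larger whenever the right side is positive. The extra observation used below is the incremental channel of Guo, Shamai and Verdú [10], taken with a finite increment.

*Proof.* Fix a code with distortion $D$, and let $W^n=X^n+S_2^n$. Write $x^2=\frac1n\mathrm E\|X^n\|^2$ with $x\ge0$, and $\sigma=\frac1n\mathrm E\langle X^n,S_2^n\rangle$. The power of $W^n$ is $w=P_2+2\sigma+x^2$.

Let $N^n$ be an independent standard Gaussian vector, and define

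$$\tilde Y^n=\sqrt{\gamma-1}\,W^n+N^n,\qquad Z^n=\frac{Y^n+\sqrt{\gamma-1}\,\tilde Y^n}{\sqrt\gamma}.$$

Then $Z^n-\sqrt\gamma\,W^n$ is standard Gaussian and independent of $S_2^n$. Also, the vector

$$\tilde Y^n-\sqrt{\gamma-1}\,(Y^n-\hat S_1^n)=\sqrt{\gamma-1}\,(\hat S_1^n-S_1^n)+N^n$$

has power $1+(\gamma-1)D$. Data processing and the Gaussian maximum entropy bound give

$$\begin{aligned}
I(S_2^n;Z^n)&\le h(Y^n)-h(S_1^n)+h(\tilde Y^n|Y^n)-h(N^n)\\
&\le\frac n2\log(1+w)+\frac n2\log\big(1+(\gamma-1)D\big).
\end{aligned}\tag{4}$$

For a lower bound, let $q(z|s_2)$ be the density of $N(\sqrt\gamma(1+c)s_2,\tau)$. Its average $q(z)$ over $S_2$ is the density of $N(0,1+\gamma P_I)$. Extend both to sequences as products. The divergence of the true posterior of $S_2^n$ given $Z^n$ from its posterior under $q$ is nonnegative, so

$$\begin{aligned}
\frac2nI(S_2^n;Z^n)&\ge\frac2n\,\mathrm E\log\frac{q(Z^n|S_2^n)}{q(Z^n)}\\
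&=\log\frac{1+\gamma P_I}\tau+\frac{1+\gamma w}{1+\gamma P_I}-\frac{1+\gamma(x^2-2c\sigma+c^2P_2)}\tau.
\end{aligned}\tag{5}$$

Combine (4) and (5), using

$$\log(1+w)\le\log(1+P_I)+\frac{1+w}{1+P_I}-1,\qquad \frac{1+\gamma w}{1+\gamma P_I}-\frac{1+w}{1+P_I}=k(w-P_I).$$

Since $|\sigma|\le x\sqrt{P_2}$, we obtain

$$\log\big(1+(\gamma-1)D\big)\ge K+ax^2+2\Big(k+\frac{c\gamma}\tau\Big)\sigma\ge K+ax^2-bx.$$

Finally, $x^2\le P+\epsilon_n$, and we let $\epsilon_n\to0$. $\blacksquare$

## V. Conclusion

The causal tradeoff follows from one calculation with exponential variables and one chain rule expansion. Exact sampling replaces the covering, packing and typicality lemmas, and growing blocks supply the slack needed at equality. Keeping all outputs in the auxiliary variable lets the converse use the decoder unchanged. In the Gaussian problem, one extra observation replaces the integration over signal-to-noise ratios in [1].

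## Appendix: Proof of Claim 2

This is the standard support reduction. Consider a nonempty bounded polytope defined by $\lambda\ge0$ and $\ell$ linear equations. A linear function attains its minimum at a vertex, and a vertex has at most $\ell$ nonzero coordinates. We apply this twice, with the distortion as the linear function, after discarding values of probability zero.

*Reducing $V$.* For each $u$, vary the weights $p(v|u)$ while keeping the law of $(S_1,S_2,Y)$ given $(u,v)$ fixed. Preserve:

- the probabilities $p(s_2|u)=p(s_2)$, which gives $|\mathcal S_2|$ equations and forces the weights to sum to one;
- the entropy $H(S_2|V,Y,U=u)$, which gives one equation.

The form (1), the law of $(U,S_1,S_2,X,Y)$ and both sides of (2) are unchanged. At a minimizing vertex, at most $|\mathcal S_2|+1$ values of $v$ remain. Since $\hat s_1$ has $u$ as an argument, these values can be relabelled by the same set for every $u$.

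*Reducing $U$.* Now vary the weights $p(u)$ while keeping the rest of the design fixed. Preserve:

- their sum, which gives one equation;
- the probabilities $p(x|s_2)$ for every $s_2$ and all but one $x$, which gives $|\mathcal S_2|(|\mathcal X|-1)$ equations;
- the quantity $H(Y|U)+I(V;S_2|U,Y)$, which gives one equation.

The first two conditions fix the cost and $H(Y)$. The third then fixes $I(U;Y)-I(V;S_2|U,Y)$, so the design stays admissible. At a minimizing vertex, at most $|\mathcal S_2|(|\mathcal X|-1)+2$ values of $u$ remain. $\blacksquare$
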